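# Embedding E-solid locally inverse semigroups with a prescribed variety: a criterion, counterexamples and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dékány, Szendrei and Szittyai embedded every E-solid locally inverse semigroup in a λ-semidirect product of a completely simple semigroup by an inverse semigroup. They asked for which varieties the completely simple factor can be chosen in the same variety as the idempotent congruence classes. We strengthen their theorem: the embedding can be taken into a λ-wreath product, it preserves finiteness, and either the subgroups or the core of the factor can be controlled. We characterize the varieties in their question by a condition on sandwich matrices. The condition holds for all central varieties, fails in general, and is undecidable for finitely based locally finite varieties.

## 1. Introduction

An *extension* is a pair $(S,\rho)$, where $S$ is a regular E-solid locally inverse semigroup and $\rho$ is a congruence such that $T=S/\rho$ is inverse and the idempotent $\rho$-classes are completely simple. We write $\bar s$ for the image of $s$ in $T$, and $S_\tau=\{s:\bar s=\tau\}$.

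If $T$ acts on a semigroup $K$ on the left by endomorphisms, Billhardt's *λ-semidirect product* [1] is
$$K*_\lambda T=\{(k,\sigma):{}^{\sigma\sigma^{-1}}k=k\},\qquad (k,\sigma)(l,\tau)=\bigl({}^{\sigma\tau(\sigma\tau)^{-1}}k\cdot{}^{\sigma}l,\ \sigma\tau\bigr).$$
The *λ-wreath product* $K\operatorname{Wr}T$ is $K^T*_\lambda T$ with the action $({}^\sigma f)(\alpha)=f(\alpha\sigma)$.

An *embedding* of $(S,\rho)$ in $K*_\lambda T$ is an injective homomorphism of the form $s\mapsto(k_s,\bar s)$. Any embedding of extensions in the sense of [5] takes this form after the action is pulled back to $T$.

Varieties of completely simple semigroups are taken in the signature of multiplication and inversion. A *$\mathbf V$-extension* is an extension whose idempotent classes lie in $\mathbf V$. We say that $\mathbf V$ has the *embedding property* if every $\mathbf V$-extension embeds in some $K*_\lambda T$ with $K\in\mathbf V$.

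### Previous results

Billhardt and Szittyai [2] proved that every variety of groups has the embedding property. Dékány, Szendrei and Szittyai [5, Theorem 3.1] proved it for the variety of all completely simple semigroups, and noted it for rectangular bands. Their Problem 6.1 asks which varieties have it. I know of no later progress on this problem.

When $T$ is a group, Dékány [4] proved that the maximal subgroups of $K$ can be taken to be direct powers of those of the kernel $U=S_1$. He also showed that $S$ embeds in $U\operatorname{Wr}T$ if $S$ is central, but not in general. Szendrei's more recent wreath product theorem [11] concerns inverse $S$.

### New results

The *core* of a semigroup is the subsemigroup generated by its idempotents. A completely simple semigroup is *central* if the entries of a normalized sandwich matrix lie in the centre of the structure group. The central ones form a variety [10].

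**Theorem A.** *Every extension $(S,\rho)$ embeds in $K\operatorname{Wr}T$ for a completely simple semigroup $K$ that is finite if $S$ is finite. In addition, $K$ can be chosen to satisfy any one of the following.*

1. *Its maximal subgroups are isomorphic to $\prod_{e\in E(T)}G_e$, where $G_e$ is a maximal subgroup of $S_e$.*
2. *Its core lies in the variety generated by the cores of the $S_e$.*
3. *It lies in the variety generated by the $S_e$, provided these are central.*

For a group variety $\mathbf H$, let $\mathbf{CS}(\mathbf H)$ be the variety of completely simple semigroups with subgroups in $\mathbf H$. Theorem A gives the embedding property for every $\mathbf{CS}(\mathbf H)$, for every variety defined by identities imposed on the core, and for every central variety. It contains the results quoted from [2] and [5], and Dékány's theorem on maximal subgroups.

Write $M(G;P)$ for the Rees matrix semigroup over a group $G$ with sandwich matrix $P$. Let $Q$ be a matrix over a group $L\ge G$. Write $P\preceq Q$ if there are injections $f,g$ from the rows and columns of $P$ to those of $Q$, and elements $u_\lambda,v_i\in L$, such that
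$$p_{\lambda i}=u_\lambda\, q_{f(\lambda),g(i)}\,v_i\quad\text{for all }\lambda,i.\tag{1}$$

The next theorem answers [5, Problem 6.1].

**Theorem B.** *For a variety $\mathbf V$ of completely simple semigroups, the following are equivalent.*

- **(a)** *$\mathbf V$ has the embedding property.*
- **(b)** *The required embedding exists for all $\mathbf V$-extensions with $S$ completely simple and $T$ a finite cyclic group.*
- **(c)** *Whenever $P_0,\dots,P_{n-1}$ are finite matrices over a finitely generated group $G$ and all $M(G;P_j)$ lie in $\mathbf V$, there is $M(L;Q)\in\mathbf V$ with $L\ge G$ and $P_j\preceq Q$ for all $j$.*
- **(d)** *Every $\mathbf V$-extension embeds in $K\operatorname{Wr}T$ for some $K\in\mathbf V$, with $K$ finite if $S$ is finite and $\mathbf V$ is locally finite.*

**Theorem C.** *Let $\mathbf H$ be a group variety. All subvarieties of $\mathbf{CS}(\mathbf H)$ have the embedding property if and only if $\mathbf H$ is abelian.*

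The last theorem shows that no answer to the problem can be an algorithmic test on defining identities. Let $\mathbf A_p\mathbf A_m$ be the locally finite variety of groups that are extensions of an abelian group of exponent dividing $p$ by one of exponent dividing $m$.

**Theorem D.** *No algorithm decides, given a finite set of identities, whether the subvariety of $\mathbf{CS}(\mathbf A_{29}\mathbf A_{28})$ that they define has the embedding property. Continuum many subvarieties of $\mathbf{CS}(\mathbf A_{29}\mathbf A_{28})$ have the property, and continuum many do not.*

The use of derived semigroupoids in this setting goes back to Kuřil and Szendrei [8]. Our semigroupoids consist of the "stable arrows" of [5]. We describe them by the Rees theorem, which replaces the analysis of words in [5]. The setting of Theorem D is suggested by Kaďourek's theorem [7] that there are continuum many varieties of completely simple semigroups with metabelian subgroups. Its proof uses a theorem of Braunfeld [3], stated in Section 6. For standard semigroup theory see [6].

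## 2. Sandwich matrices and identities

For a $\Lambda\times I$ matrix $P$ over $G$, the semigroup $M(G;P)$ is $I\times G\times\Lambda$ with product
$$(i,x,\lambda)(j,y,\mu)=(i,xp_{\lambda j}y,\mu).$$
*Rescaling* replaces $p_{\lambda i}$ by $u_\lambda p_{\lambda i}v_i$, with $u_\lambda,v_i\in G$. It affects neither the isomorphism type of $M(G;P)$ nor the relation $\preceq$. By rescaling we can *normalize* $P$, making a chosen *base* row and column consist of 1's.

For normalized $P$, the core of $M(G;P)$ is $M(G_0;P)$, where $G_0$ is the subgroup generated by the entries. For any variety $\mathbf W$, the completely simple semigroups with core in $\mathbf W$ form a variety. Indeed, closure under subalgebras and products is immediate, and idempotents lift along surjective homomorphisms.

The *cross-ratios* of $P$ are the elements
$$P[\lambda,\mu;i,j]=p_{\lambda i}\,p_{\mu i}^{-1}\,p_{\mu j}\,p_{\lambda j}^{-1}.$$
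They equal 1 if $\lambda=\mu$ or $i=j$. If (1) holds, then
$$P[\lambda,\mu;i,j]=u_\lambda\,Q[f(\lambda),f(\mu);g(i),g(j)]\,u_\lambda^{-1}.\tag{2}$$

**Lemma 1.** *Let $w$ be a group word in variables $g_1,\dots,g_k$ and $x_{ab}$ $(1\le a\le m,\ 1\le b\le n)$. One can compute an identity that holds in $M(G;P)$ if and only if $w=1$ under every substitution*
$$g_l\in G,\qquad x_{ab}=P[\lambda_0,\lambda_a;i_0,i_b].$$
*Here $\lambda_0,\dots,\lambda_m$ and $i_0,\dots,i_n$ are arbitrary rows and columns, with repetitions allowed.*

*Proof.* Write $z^0=zz^{-1}$. Take semigroup variables $z,z_l,r_a,s_b$ and put $e=z^0$. In $w$, replace $g_l$ by $ez_le$ and $x_{ab}$ by $(er_a)^0(s_be)^0$, and equate the result to $e$.

Suppose $z$ takes a value $(i_0,*,\lambda_0)$. All these terms then lie in its maximal subgroup, which we identify with $G$ by $(i_0,x,\lambda_0)\mapsto p_{\lambda_0i_0}x$. The terms $ez_le$ range over the whole group. If $r_a=(*,*,\lambda_a)$ and $s_b=(i_b,*,*)$, then
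$$(er_a)^0(s_be)^0=(i_0,\ p_{\lambda_ai_0}^{-1}p_{\lambda_ai_b}p_{\lambda_0i_b}^{-1},\ \lambda_0),$$
which corresponds to $P[\lambda_0,\lambda_a;i_0,i_b]$. ∎

We call such a condition $w=1$ a *matrix law*. The matrix $(x_{ab})$ is a rescaling of $(p_{\lambda_ai_b})$. By (2), matrix laws can therefore refer to arbitrary conjugates of arbitrary cross-ratios.

## 3. From extensions to matrices

Fix an extension $(S,\rho)$. In the natural partial order, $t\le s$ means that $t=us=sv$ for some idempotents $u,v$. On a locally inverse semigroup this order is compatible with multiplication [9]. The following is [5, Lemma 4.1]; we include a short proof.

**Lemma 2.** *If $s\in S$ and $\beta\le\bar s$ in $T$, there is a unique $t\le s$ with $\bar t=\beta$.*

*Proof.* Let $s'$ be an inverse of $s$ and put $f=ss'$. The inverse semigroup $fSf$ maps onto $\bar fT\bar f$, so it contains an idempotent $g$ with $\bar g=\beta\beta^{-1}$. Any two such idempotents commute and lie in the completely simple semigroup $S_{\beta\beta^{-1}}$. Hence $g$ is unique. The element $gs=s(s'gs)$ has the required properties.

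Conversely, suppose $t=us=sv$ with $u,v$ idempotent and $\bar t=\beta$. Then $ts'$ is an idempotent of $fSf$ with image $\beta\beta^{-1}$. Thus $ts'=g$ and $t=ts's=gs$. ∎

For $e\in E(T)$, define a semigroupoid $D_e$ as follows. Its objects are the $\alpha\in T$ with $\alpha\alpha^{-1}=e$. Its arrows from $\alpha$ to $\beta$ are the triples $(\alpha,s,\beta)$ with $\bar s=\alpha^{-1}\beta$. Composition is
$$(\alpha,s,\beta)(\beta,t,\gamma)=(\alpha,st,\gamma).$$

A *representation* of a semigroupoid in a semigroup $K$ is a map from arrows to $K$ that preserves all defined products. It is *faithful* if it separates distinct arrows with the same source and target.

**Proposition 3.** *If $(S,\rho)$ embeds in $K*_\lambda T$, then each $D_e$ has a faithful representation in $K$. Conversely, if each $D_e$ has a faithful representation in a completely simple semigroup $K_e$, then $(S,\rho)$ embeds in $\bigl(\prod_eK_e\bigr)\operatorname{Wr}T$.*

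*Proof.* Let $s\mapsto(k_s,\bar s)$ be an embedding, and put $\varphi(\alpha,s,\beta)={}^\alpha k_s$. For consecutive arrows $(\alpha,s,\beta)$ and $(\beta,t,\gamma)$ we have
$$k_{st}={}^{\alpha^{-1}\alpha}k_s\cdot{}^{\alpha^{-1}\beta}k_t.$$
Applying $\alpha$ shows that $\varphi$ is a representation. It is faithful because ${}^{\alpha^{-1}}({}^\alpha k_s)={}^{\bar s\bar s^{-1}}k_s=k_s$.

For the converse put $K=\prod_eK_e$. Embed each $K_e$ in $K$ by fixing idempotents in the other coordinates. This gives a faithful representation $\varphi$ in $K$ of the disjoint union of the $D_e$.

Suppose $\alpha\alpha^{-1}=\beta\beta^{-1}$ and $\alpha^{-1}\beta\le\bar s$. By Lemma 2 there is a unique arrow $(\alpha,s_0,\beta)$ with $s_0\le s$. Denote it by $\langle\alpha,s,\beta\rangle$. Compatibility of the order and uniqueness give
$$\langle\alpha,s,\beta\rangle\langle\beta,t,\gamma\rangle=\langle\alpha,st,\gamma\rangle.\tag{3}$$

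For $s\in S$ with $\bar s=\sigma$, define $f_s\in K^T$ by
$$f_s(\alpha)=\varphi\langle\alpha\sigma\sigma^{-1},s,\alpha\sigma\rangle.$$
This makes sense because $\alpha\sigma\sigma^{-1}\mathrel{\mathcal R}\alpha\sigma$ and $(\alpha\sigma\sigma^{-1})^{-1}\alpha\sigma=\alpha^{-1}\alpha\sigma\le\sigma$. Clearly ${}^{\sigma\sigma^{-1}}f_s=f_s$.

Let $\bar t=\tau$ and $\varepsilon=\sigma\tau(\sigma\tau)^{-1}$. By (3),
$$f_s(\alpha\varepsilon)f_t(\alpha\sigma)=\varphi\langle\alpha\varepsilon,s,\alpha\sigma\tau\tau^{-1}\rangle\,\varphi\langle\alpha\sigma\tau\tau^{-1},t,\alpha\sigma\tau\rangle=f_{st}(\alpha).$$
So $s\mapsto(f_s,\bar s)$ is a homomorphism into $K\operatorname{Wr}T$. It is injective because $f_s(\sigma\sigma^{-1})=\varphi(\sigma\sigma^{-1},s,\sigma)$ and $\varphi$ is faithful. ∎

Let $(P_\alpha)$ be a family of matrices over a group $G$, with pairwise disjoint row sets $\Lambda_\alpha$ and pairwise disjoint column sets $I_\alpha$. Let $D(G;(P_\alpha))$ be the semigroupoid whose arrows from $\alpha$ to $\beta$ form the set $I_\alpha\times G\times\Lambda_\beta$, with Rees multiplication.

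**Lemma 4.** *Each $D_e$ is isomorphic to some $D(G_e;(P_\alpha))$, where $G_e$ is a maximal subgroup of $S_e$ and $M(G_e;P_\alpha)\cong S_{\alpha^{-1}\alpha}$.*

*Proof.* Adjoin a zero to the set of arrows and let all undefined products be zero. The resulting semigroup is regular, since $(\beta,s',\alpha)$ is an inverse of $(\alpha,s,\beta)$ whenever $s'$ is an inverse of $s$. The loops at $\alpha$ form a copy of the completely simple semigroup $S_{\alpha^{-1}\alpha}$. Comparable nonzero idempotents are loops at the same object, so all nonzero idempotents are primitive.

Let $a,b$ be arrows and let $b'$ be an inverse of $b$. There are arrows between any two objects, so some product $xay$ is a loop at the source of $b$. By simplicity of the loop semigroup, the ideal generated by $a$ contains $bb'$, and hence $b$.

The semigroup is therefore completely 0-simple, and the Rees theorem applies. Arrows in one $\mathcal R$-class have the same source, and arrows in one $\mathcal L$-class have the same target. This partitions the Rees index sets into sets $I_\alpha$ and $\Lambda_\alpha$. An entry $p_{\lambda i}$ is nonzero exactly when $\lambda$ and $i$ belong to the same object. The diagonal blocks are the required $P_\alpha$. The loops at $e$ identify the structure group with $G_e$. ∎

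**Lemma 5.** *The semigroupoid $D(G;(P_\alpha))$ has a faithful representation in $M(L;Q)$ if and only if $G$ can be embedded in $L$ so that $P_\alpha\preceq Q$ for all $\alpha$.*

*Proof.* If (1) holds for each $P_\alpha$, then $(i,x,\lambda)\mapsto(g(i),v_ixu_\lambda,f(\lambda))$ is a faithful representation.

Conversely, let $\varphi$ be a faithful representation. We may assume that each $P_\alpha$ is normalized, with base row $\lambda_\alpha$ and base column $i_\alpha$. Fix an object $o$. After rescaling $Q$, the idempotent $\varphi(i_o,1,\lambda_o)$ has the form $(j,1,\mu)$ with $q_{\mu j}=1$. Then $\varphi(i_o,x,\lambda_o)=(j,\theta(x),\mu)$ for an injective homomorphism $\theta:G\to L$. Identify $G$ with its image.

Multiplying by $(i_o,1,\lambda_o)$ on the appropriate side shows that we can write
$$\varphi(i,1,\lambda_o)=(g(i),v_i,\mu),\qquad \varphi(i_o,1,\lambda)=(j,u_\lambda,f(\lambda)).$$
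For $\lambda\in\Lambda_\alpha$ and $i\in I_\alpha$, applying $\varphi$ to
$$(i_o,1,\lambda)(i,1,\lambda_o)=(i_o,p_{\lambda i},\lambda_o)$$
gives (1).

For $i\in I_\alpha$, the idempotent loop $(i,1,\lambda_\alpha)=(i,1,\lambda_o)(i_o,1,\lambda_\alpha)$ maps to the unique idempotent with indices $g(i),f(\lambda_\alpha)$. So $g$ is injective on $I_\alpha$ by faithfulness. Dually, $f$ is injective on $\Lambda_\alpha$. ∎

## 4. Proofs of Theorems A and B

Both proofs use the following construction. Let $P_0,\dots,P_{n-1}$ be normalized matrices over $G$. Let $\Pi$ be the $\prod_j\Lambda_j\times\prod_jI_j$ matrix over $G^n$ whose entries are the tuples of corresponding entries of the $P_j$. Then
$$M(G^n;\Pi)\cong\prod_jM(G;P_j).\tag{4}$$

Let $W=G^n\rtimes\langle t\rangle$, where $t$ has order $n$ and $x\mapsto t^jxt^{-j}$ is the cyclic shift taking coordinate $j$ to coordinate 0. Identify $G$ with coordinate 0. Fixing all indices except the $j$th at their base values shows that
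$$P_j\text{ is a submatrix of }t^j\Pi t^{-j}.\tag{5}$$

### Proof of Theorem B

The implications (d)⇒(a)⇒(b) are immediate.

**(b)⇒(c).** Normalize the $P_j$ and put $S=M(W;\Pi)$. Let $\rho$ be induced by the homomorphism $(i,w,\lambda)\mapsto wG^n$ onto $W/G^n\cong\langle t\rangle$. By (4), this is a $\mathbf V$-extension. The map
$$\bigl(t^a,(i,w,\lambda),t^b\bigr)\longmapsto\bigl((a,i),\,t^awt^{-b},\,(b,\lambda)\bigr)$$
is an isomorphism from $D_1$ onto $D(G^n;(t^j\Pi t^{-j})_j)$.

By (b), Proposition 3 and Lemma 5, there is $M(L;Q)\in\mathbf V$ with $L\ge G^n$ and $t^j\Pi t^{-j}\preceq Q$ for all $j$. By (5), $P_j\preceq Q$ for all $j$.

**(c)⇒(d).** Take a $\mathbf V$-extension and write $D_e=D(G_e;(P_\alpha))$ by Lemma 4. Introduce a constant for each arrow. Consider the first-order theory consisting of the identities of $\mathbf V$, the composition table of $D_e$, and the inequalities between distinct arrows with the same source and target. A model is a member of $\mathbf V$ with a faithful representation of $D_e$.

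A finite part of the theory mentions finitely many arrows. They lie in a subsemigroupoid $D(G;(P'_\alpha))$ with finitely many objects, finite submatrices $P'_\alpha$, and a finitely generated subgroup $G\le G_e$. Each $M(G;P'_\alpha)$ lies in $\mathbf V$. By (c) and Lemma 5, this finite part has a model.

By compactness, $D_e$ has a faithful representation in some $K_e\in\mathbf V$, which we may take to be generated by the image. Proposition 3 now gives (d), including the finiteness assertion. ∎

### Proof of Theorem A

(1) Write $D_e=D(G_e;(P_\alpha))$. Let $Q_e$ have diagonal blocks $P_\alpha$ and all other entries 1. The identity map on triples represents $D_e$ faithfully in $M(G_e;Q_e)$. Apply Proposition 3.

(2) Let $\mathbf W$ be generated by the cores of the $S_e$, and let $\mathbf V$ be the variety of completely simple semigroups with core in $\mathbf W$. We verify B(c), assuming the $P_j$ normalized. By (5), $P_j\preceq\Pi$ over $W$. All idempotents of $M(W;\Pi)$ lie in $M(G^n;\Pi)$. By (4), its core therefore embeds in the product of the cores of the $M(G;P_j)$. Thus $M(W;\Pi)\in\mathbf V$, and Theorem B applies.

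(3) We verify B(c) for any central variety $\mathbf V$. Normalize the $P_j$, so that their entries lie in the centre $Z$ of $G$. Let $Q$ be obtained from $\Pi$ by multiplying together the coordinates of each entry. Each $P_j$ is a submatrix of $Q$. Multiplication $G\times Z^n\to G$ is a surjective homomorphism, and it induces a surjective homomorphism
$$G\times\prod_jM(Z;P_j)\longrightarrow M(G;Q).$$
The left side lies in $\mathbf V$, so $M(G;Q)\in\mathbf V$, and Theorem B applies.

If $S$ is finite, there are finitely many $D_e$, each given by finitely many finite matrices over a finite group. Each of the three constructions, applied directly to these data, produces a finite semigroup. Lemma 5 and Proposition 3 then give a finite $K$. ∎

## 5. Proof of Theorem C

If $\mathbf H$ is abelian, every member of $\mathbf{CS}(\mathbf H)$ is central, and Theorem A(3) applies.

Suppose $\mathbf H$ is not abelian. Take a group in $\mathbf H$ generated by two noncommuting elements. Factor out a normal subgroup maximal among those not containing their commutator. We obtain a nonabelian $G\in\mathbf H$ in which every nontrivial normal subgroup contains $G'$. In particular, $G''=1$ or $G''=G'$. In each case we find a subvariety of $\mathbf{CS}(\mathbf H)$ violating B(c).

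**Case 1: $G''=1$.** Let $\mathbf H_0$ be the variety generated by $G$. There are noncommuting $a,b\in G$ such that $b$ centralizes $L'$ whenever $G\le L\in\mathbf H_0$. Indeed, if $G'$ is central, then all groups in $\mathbf H_0$ have class at most 2, and any noncommuting pair works. Otherwise choose a noncentral $b\in G'$ and use that $L$ is metabelian.

Let $\mathbf V$ consist of the members of $\mathbf{CS}(\mathbf H_0)$ whose core has abelian subgroups. Put
$$P_a=\begin{pmatrix}1&1\\1&a\end{pmatrix},\qquad P_b=\begin{pmatrix}1&1\\1&b\end{pmatrix}.$$
Both $M(G;P_a)$ and $M(G;P_b)$ lie in $\mathbf V$.

Suppose $P_a,P_b\preceq Q$, where $M(L;Q)\in\mathbf V$ and $Q$ is normalized. The entries of $Q$ generate an abelian group. By (2), this group contains a conjugate of $a$ and a conjugate of $b$. So $b$ commutes with $x^{-1}ax=a[a,x]$ for some $x\in L$. Since $b$ centralizes $L'$, it commutes with $a$, a contradiction.

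**Case 2: $G''=G'$.** For a matrix $Q$ over a group $L$, let $R_{\lambda\mu}$ be the normal closure in $L$ of all cross-ratios with rows $\lambda,\mu$. Define $C_{ij}$ similarly for columns $i,j$. Let $\mathbf V$ consist of the $M(L;Q)\in\mathbf{CS}(\mathbf H)$ in which the left-normed commutator
$$[R_{\lambda\mu},R_{\lambda\nu},R_{\mu\nu},C_{ij},C_{ik},C_{jk}]\tag{6}$$
is trivial for all rows $\lambda,\mu,\nu$ and columns $i,j,k$.

The subgroup (6) is generated by left-normed commutators of elements of its six terms. Each such element is a product of conjugates of cross-ratios and their inverses. The condition is thus a set of matrix laws, and $\mathbf V$ is a variety by Lemma 1. The condition holds whenever $Q$ has at most two rows or at most two columns, because one of the six terms is then trivial.

Choose distinct elements $1,a,b$ of $G$, and let
$$P=\begin{pmatrix}1&1&1\\1&a&b\end{pmatrix}.$$
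Then $M(G;P)$ and $M(G;P^{\mathsf T})$ lie in $\mathbf V$. Suppose $P,P^{\mathsf T}\preceq Q$ over $L\ge G$. In (6), use the three rows coming from $P^{\mathsf T}$ and the three columns coming from $P$. By (2), each of the six normal subgroups meets $G$ nontrivially, so contains $G'$. As $G'$ is perfect, (6) contains $G'\ne1$. Hence $M(L;Q)\notin\mathbf V$. ∎

**Example.** Let $G$ be the symmetric group of degree 3, with $a$ a transposition and $b$ a 3-cycle. Let $S$ be the completely 0-simple semigroup over $G$ with sandwich matrix
$$\begin{pmatrix}P_a&0\\0&P_b\end{pmatrix}.$$
It is E-solid and locally inverse, and has 97 elements. Collapsing each of its four blocks gives an extension by the five-element Brandt semigroup. Its idempotent classes lie in the variety $\mathbf V$ of Case 1. For $e\ne0$ we have $D_e\cong D(G;(P_a,P_b))$. By Proposition 3, Lemma 5 and Case 1, this extension embeds in no $K*_\lambda T$ with $K\in\mathbf V$.

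## 6. Proof of Theorem D

Graphs are finite and simple. For a set $\mathcal G$ of nonempty graphs, $\operatorname{Forb}(\mathcal G)$ is the class of graphs with no induced subgraph isomorphic to a member of $\mathcal G$. It has the *joint embedding property* (JEP) if any two members embed as induced subgraphs in a third.

**Theorem (Braunfeld [3, Theorem 1.2]).** *No algorithm decides, given a finite set $\mathcal G$, whether $\operatorname{Forb}(\mathcal G)$ has the JEP.*

We first turn classes of matrices over a finite field into varieties. We then encode graphs by such matrices in two steps.

### 6.1. From matrix classes to varieties

Let $p$ be an odd prime, and consider finite nonempty matrices over $\mathbb F_p^\times$. An *occurrence* of $F$ in $B$ is a pair of maps from the rows and columns of $F$ to those of $B$, not necessarily injective, that preserves all cross-ratios. Equivalently, the pullback of $B$ along these maps is a rescaling of $F$. It suffices to check the cross-ratios with one fixed first row and first column.

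For a set $\mathcal F$ of matrices, let $\operatorname{Av}(\mathcal F)$ be the class of matrices in which no member of $\mathcal F$ occurs. This class has the *JEP* if any two members occur in a third.

**Proposition 6.** *To each $\mathcal F$ one can assign a variety $\mathbf V_{\mathcal F}\subseteq\mathbf{CS}(\mathbf A_p\mathbf A_{p-1})$ that has the embedding property if and only if $\operatorname{Av}(\mathcal F)$ has the JEP. The variety determines $\operatorname{Av}(\mathcal F)$. For finite $\mathcal F$, a finite basis of its identities is computable.*

*Proof.* Put $v=[g_1,g_2]g_3^{p-1}$. The variety $\mathbf A_p\mathbf A_{p-1}$ is defined by two laws: $v^p=1$, and any two values of $v$ commute. It contains the group $A$ of affine maps $x\mapsto ax+b$ of $\mathbb F_p$ with $a\ne0$. Let $\ell:A\to\mathbb F_p^\times$ be the linear part. For a translation $z$ and $c\in A$,
$$czc^{-1}=z^{\ell(c)}.\tag{7}$$

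Homomorphisms to $A$ separate the elements of every finite $G\in\mathbf A_p\mathbf A_{p-1}$. To see this, write $G=N\rtimes H$ by the Schur–Zassenhaus theorem, with $N$ an elementary abelian $p$-group and $H$ abelian of exponent dividing $p-1$. The action of $H$ on $N$ is diagonalizable over $\mathbb F_p$. Each coordinate in a common eigenbasis, together with its character, gives a homomorphism $G\to A$, and these separate the elements of $N$. The characters $H\to\mathbb F_p^\times\le A$ separate the elements of $G/N$.

*The identities.* For $f\in\mathbb F_p^\times$, define the group word
$$\pi_f(c,z)=\prod_{k=0}^{p-2}(c^kzc^{-k})^{n_k},$$
where $n_k$ is an integer representing $f^{-k}$. For $c\in A$ and a translation $z$, its value is $z$ raised to the power $\sum_k(\ell(c)/f)^k$. This value is $z^{-1}$ if $\ell(c)=f$, and 1 otherwise.

Let $F$ have rows $0,\dots,m$ and columns $0,\dots,n$. Starting with $v$, apply successively the operations
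$$z\longmapsto\pi_{F[0,a;0,b]}(x_{ab},z)\qquad(1\le a\le m,\ 1\le b\le n),$$
and call the resulting word $w_F$. Define $\mathbf V_{\mathcal F}$ within $\mathbf{CS}(\mathbf A_p\mathbf A_{p-1})$ by the matrix laws $w_F=1$ for $F\in\mathcal F$. Lemma 1 gives the computability assertion.

Call a subgroup $H\le A$ *large* if it contains a nontrivial translation. The values of $v$ in $H$ are translations, and some value is nontrivial exactly when $H$ is large. So, for a finite matrix $P$ over $H$, the law $w_F=1$ fails in $M(H;P)$ exactly when $H$ is large and $F$ occurs in $\ell(P)$. In particular,
$$M(A;P)\in\mathbf V_{\mathcal F}\iff\ell(P)\in\operatorname{Av}(\mathcal F),\tag{8}$$
so the variety determines $\operatorname{Av}(\mathcal F)$. By the separation property, for finite $G\in\mathbf A_p\mathbf A_{p-1}$ and finite $P$,
$$M(G;P)\in\mathbf V_{\mathcal F}\iff \ell\chi(P)\in\operatorname{Av}(\mathcal F)\text{ for all }\chi:G\to A\text{ with large image}.\tag{9}$$

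*The JEP implies B(c).* Let $G$ and the $P_j$ be as in B(c). The group $G$ is finite, by local finiteness. For each homomorphism $\chi:G\to A$ we construct $M(L_\chi;Q_\chi)\in\mathbf V_{\mathcal F}$, where $Q_\chi$ is indexed by $\bigsqcup_j\Lambda_j\times\bigsqcup_jI_j$ and has diagonal blocks $\chi(P_j)$.

If $\chi(G)$ is not large, take $L_\chi=\chi(G)$ and set all other entries equal to 1.

If $\chi(G)$ is large, then by (9) and the JEP all the $\ell\chi(P_j)$ occur in one member of $\operatorname{Av}(\mathcal F)$. Pull that matrix back to the disjoint unions of the index sets and rescale. This gives $B\in\operatorname{Av}(\mathcal F)$ with diagonal blocks exactly $\ell\chi(P_j)$. Take $L_\chi=A$, and lift $B$ to a matrix $Q_\chi$ over $A$ with diagonal blocks $\chi(P_j)$. Then (8) applies.

Now $G$ embeds in $L=\prod_\chi L_\chi$, and $Q=(Q_\chi)_\chi$ has diagonal blocks $P_j$. The defining laws hold coordinatewise, so $M(L;Q)\in\mathbf V_{\mathcal F}$.

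*B(c) implies the JEP.* Regard $B_0,B_1\in\operatorname{Av}(\mathcal F)$ as matrices over $\mathbb F_p^\times\le A$. By (8) and B(c), there is $M(L;Q)\in\mathbf V_{\mathcal F}$ with $L\ge A$ and $B_0,B_1\preceq Q$. Keep only the rows and columns used. Replace $L$ by the subgroup generated by $A$, the remaining entries and the scalars in (1). Then $Q$ and $L$ are finite.

Fix a nontrivial translation $z\in A$, and choose $\chi:L\to A$ with $\chi(z)\ne1$. The element $\chi(z)$ has order $p$, so it is a translation. Applying $\chi$ to (7) shows that $\ell\chi(c)=\ell(c)$ for all $c\in A$. Thus $B_0$ and $B_1$ occur in $\ell\chi(Q)$, which lies in $\operatorname{Av}(\mathcal F)$ by (9).

Theorem B completes the proof. ∎

### 6.2. From graphs to arrays

An *array* is a map $N:R\times C\to\mathbb Z_4$, where $R$ and $C$ are finite and possibly empty. A *morphism* of arrays is a pair of maps on rows and columns that preserves entries exactly.

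For a graph $\Gamma$, let $N_\Gamma$ be its 0–1 adjacency matrix with the diagonal entries replaced by 2. The morphisms $N_\Gamma\to N_\Delta$ are exactly the induced embeddings $\Gamma\to\Delta$: the entries 2 force the row and column maps to agree and to be injective.

Given $\mathcal G$, let $\mathcal C$ be the class of arrays $N$ satisfying the following.

- **(C1)** No entry is 3.
- **(C2)** Two rows with a 2 in the same column have identical entries, and dually for columns.
- **(C3)** If $N(r,c)=N(r',c')=2$, then $N(r,c')=N(r',c)$.
- **(C4)** There is no morphism $N_\Gamma\to N$ with $\Gamma\in\mathcal G$.

An array with a morphism to a member of $\mathcal C$ lies in $\mathcal C$. So does every array with no rows or no columns. If $k\ge2$ bounds the orders of the graphs in $\mathcal G$, then any failure of (C1)–(C4) is witnessed by at most $k$ rows and $k$ columns.

**Lemma 7.** *The class $\operatorname{Forb}(\mathcal G)$ has the JEP if and only if any two members of $\mathcal C$ have morphisms to a common member of $\mathcal C$.*

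*Proof.* We have $N_\Delta\in\mathcal C$ exactly when $\Delta\in\operatorname{Forb}(\mathcal G)$. The same holds for any *bordering* of $N_\Delta$, meaning an array obtained by adding rows and columns with entries in $\{0,1\}$. This is because a morphism from any $N_\Gamma$ into a bordering must land in $N_\Delta$.

Identifying identical rows and identical columns of $N\in\mathcal C$ gives an array with morphisms to and from $N$. By (C2), it has at most one 2 in each row and column. By (C1) and (C3), it is a bordering of some $N_\Delta$, with $\Delta$ possibly empty. So it suffices to consider borderings.

Morphisms from $N_{\Delta_0}$ and $N_{\Delta_1}$ into a bordering of $N_\Delta$ give a joint embedding in $\Delta$. Conversely, suppose $\Delta_0$ and $\Delta_1$ embed in $\Delta\in\operatorname{Forb}(\mathcal G)$, and borderings of $N_{\Delta_0}$ and $N_{\Delta_1}$ are given. Add their extra rows and columns disjointly to $N_\Delta$. Copy the prescribed entries and put 0 elsewhere. The result lies in $\mathcal C$ and receives morphisms from both borderings. ∎

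### 6.3. From arrays to matrices

Occurrences allow rescaling, while morphisms of arrays do not. We remove this freedom by marking some reference rows and columns.

Take $p=29$ and identify $\mathbb F_{29}^\times$ with the additive group $\mathbb Z_7\times\mathbb Z_4$. A matrix is then a pair $B=(\mathsf m,\mathsf d)$, consisting of a *marker* matrix over $\mathbb Z_7$ and a *data* matrix over $\mathbb Z_4$. Cross-ratios are now written additively. They satisfy
$$B[r,r'';c,c']=B[r,r';c,c']+B[r',r'';c,c'],\tag{10}$$
and likewise for columns.

Put $X=\{0,1,2\}$ and $Y=\{0,1,3\}$, as subsets of $\mathbb Z_7$. A *colouring* of $B$ assigns $x(r)\in X$ to each row and $y(c)\in Y$ to each column so that
$$\mathsf m[r,r';c,c']=(x(r')-x(r))(y(c')-y(c))\quad\text{for all }r,r',c,c'.\tag{11}$$
Equivalently, $\mathsf m$ is a rescaling of $(x(r)y(c))$. The colours 0 and 1 are *special*. The remaining row colour and column colour are *ordinary*.

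A colouring is *good* if the following two conditions hold.

- **(G1)** We have $\mathsf d[r,r';c,c']=0$ whenever $r,r'$ have the same special colour, or $c,c'$ have the same special colour, or all four have special colours.
- **(G2)** If there are rows $r_0,r_1$ and columns $c_0,c_1$ with $x(r_i)=y(c_i)=i$, then the *content* lies in $\mathcal C$. The content is the array with entries $\mathsf d[r_0,r;c_0,c]$ on
$$\{r:\mathsf d[r_0,r;c_0,c_1]\ne0\}\times\{c:\mathsf d[r_0,r_1;c_0,c]\ne0\}.$$

By (G1) and (10), the content is independent of the choice of the $r_i$ and $c_i$, and it involves only ordinary rows and columns.

Let $\mathcal M$ be the class of matrices that have a good colouring. A good colouring pulls back along an occurrence to a good colouring, since the occurrence induces a morphism of contents whenever (G2) applies to its domain. So every matrix occurring in a member of $\mathcal M$ lies in $\mathcal M$. In particular, $\mathcal M=\operatorname{Av}(\mathcal F)$, where $\mathcal F$ is the set of nonmembers.

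**Lemma 8.** *From a finite $\mathcal G$ one can compute a finite $\mathcal F$ with $\mathcal M=\operatorname{Av}(\mathcal F)$.*

*Proof.* Let $k\ge2$ bound the orders of the graphs in $\mathcal G$. Membership in $\mathcal M$ is decidable by finite search. It therefore suffices to show that every $B\notin\mathcal M$ has a submatrix outside $\mathcal M$ with at most $81(k+4)$ rows and at most as many columns.

If all marker cross-ratios vanished, colouring everything ordinary would be good. So there is a $2\times2$ submatrix $B_*$, on rows $r,r'$ and columns $c,c'$, with $\mathsf m[r,r';c,c']\ne0$.

Consider each of the 81 assignments $\gamma$ of colours to $r,r',c,c'$. We find a submatrix $B_\gamma\supseteq B_*$, with at most $k+4$ rows and $k+4$ columns, that has no good colouring extending $\gamma$.

If $\gamma$ is not a colouring of $B_*$, take $B_\gamma=B_*$. Otherwise $x(r')\ne x(r)$ and $y(c')\ne y(c)$. On any submatrix containing $B_*$, equation (11) forces a colouring extending $\gamma$ to be given by
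$$x(s)=x(r)+\frac{\mathsf m[r,s;c,c']}{y(c')-y(c)},\qquad y(t)=y(c)+\frac{\mathsf m[r,r';c,t]}{x(r')-x(r)}.$$
These formulas define $\mathbb Z_7$-valued functions on all rows and columns of $B$. They do not give a good colouring of $B$. So either some value lies outside $X$ or $Y$, or one of (11), (G1), (G2) fails. At most $k+2$ rows and $k+2$ columns witness the failure. Add them to $B_*$ to obtain $B_\gamma$.

The submatrix spanned by all the $B_\gamma$ has no good colouring and satisfies the size bound. ∎

Call a coloured matrix *standard* if the following hold.

- Every colour is used, and there is exactly one row $r_i$ and one column $c_i$ of each special colour $i$.
- The marker is $\mathsf m(r,c)=x(r)y(c)$.
- The data vanish on row $r_0$, on column $c_0$, and at $(r_1,c_1)$.

A standard matrix satisfies (G1). Its content is the restriction of $\mathsf d$ to the rows with $\mathsf d(r,c_1)\ne0$ and the columns with $\mathsf d(r_1,c)\ne0$.

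Every array $N$ is the content of a standard matrix $B_N$. To construct it, colour the rows and columns of $N$ ordinary. Add $r_0,r_1,c_0,c_1$ and one further ordinary row and column. Put $\mathsf d(r,c_1)=\mathsf d(r_1,c)=1$ for all rows $r$ and columns $c$ of $N$, and set all other new data equal to 0.

**Lemma 9.**

1. *A standard matrix has only one colouring. Hence it lies in $\mathcal M$ exactly when its content lies in $\mathcal C$, and an occurrence between standard matrices induces a morphism of contents.*
2. *Every member of $\mathcal M$ occurs in a standard member of $\mathcal M$.*

*Proof.* (1) Let $(x',y')$ be another colouring, and put $u=x'(r_1)-x'(r_0)$. By (11), $u\ne0$ and
$$x'=ux+a,\qquad y'=u^{-1}y+b$$
for constants $a,b\in\mathbb Z_7$. Since all colours are used, these affine maps permute $X$ and $Y$ respectively. They therefore fix the respective means, which are $1$ and $6$.

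The first map permutes $\{1-1,1+1\}$, so $u=\pm1$. If $u=-1$, the second is an involution whose only fixed point is $6\notin Y$. Such a map cannot permute the three-element set $Y$. Thus $u=1$, and then $a=b=0$.

The consequences follow because colourings pull back along occurrences.

(2) Take a good colouring and rescale so that $\mathsf m=xy$. All rows and columns added below receive their markers from this formula.

If exactly one special row colour is missing, add a row of that colour whose data copy a row of the other special colour. If both are missing, add two rows, of colours 0 and 1, whose data copy the same existing row. In either case (G1) is preserved. The content, if defined, has no columns, so (G2) holds. Supply missing special column colours in the same way.

If there is no ordinary row, add one whose data copy a row of colour 0, and do the same for columns. This preserves (G1) and does not change the content.

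Next, identify all rows of the same special colour, and likewise for columns. By (G1) and (10), this identification is an occurrence. Finally, rescale the data by replacing $\mathsf d(r,c)$ with $\mathsf d[r_0,r;c_0,c]$. The result is standard and lies in $\mathcal M$. ∎

**Lemma 10.** *The class $\mathcal M$ has the JEP if and only if $\operatorname{Forb}(\mathcal G)$ does.*

*Proof.* We use Lemma 7. Suppose $\mathcal M$ has the JEP, and let $N_0,N_1\in\mathcal C$. The matrices $B_{N_0}$ and $B_{N_1}$ occur in a common member of $\mathcal M$, which can be taken standard by Lemma 9(2). By Lemma 9(1), its content lies in $\mathcal C$ and receives morphisms from $N_0$ and $N_1$.

Conversely, suppose $\operatorname{Forb}(\mathcal G)$ has the JEP. By Lemma 9(2), it suffices to consider standard $B_0,B_1\in\mathcal M$. Choose morphisms $h_0,h_1$ from their contents to some $N\in\mathcal C$.

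Glue $B_0$ and $B_1$ along $r_0,r_1,c_0,c_1$, keeping their ordinary rows and columns disjoint, and use the marker $xy$. It remains to define the data at an ordinary row $r$ of $B_i$ and an ordinary column $c$ of $B_j$, for $i\ne j$. Use $N(h_i(r),h_j(c))$ if $r$ and $c$ belong to the respective contents, and 0 otherwise.

The resulting matrix is standard and contains $B_0$ and $B_1$. The maps $h_0,h_1$ together form a morphism from its content to $N$. So it lies in $\mathcal M$. ∎

### 6.4. Completion of the proof

Given a finite $\mathcal G$, compute $\mathcal F$ by Lemma 8, and then a finite basis for $\mathbf V_{\mathcal F}$ by Proposition 6 with $p=29$. By Proposition 6 and Lemma 10, this variety has the embedding property if and only if $\operatorname{Forb}(\mathcal G)$ has the JEP. Braunfeld's theorem gives undecidability.

Finiteness of $\mathcal G$ was needed only for Lemma 8, so every class $\operatorname{Forb}(\mathcal G)$ yields a variety with this equivalence. Distinct classes yield distinct varieties. Indeed, the variety determines $\mathcal M$, and $B_{N_\Delta}\in\mathcal M$ exactly when $\Delta\in\operatorname{Forb}(\mathcal G)$.

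For $J\subseteq\{4,5,\dots\}$, let $\mathcal K_J$ be the class of triangle-free graphs with no induced cycle whose length is in $J$. These classes are distinct. They are closed under disjoint union, so they have the JEP.

The classes obtained by adding all complete graphs to $\mathcal K_J$ are also distinct and closed under induced subgraphs. They lack the JEP, because no member contains both a triangle and two nonadjacent vertices. This gives continuum many varieties of each kind. ∎
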